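\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pbb}{\mathbb{P}^{\circ}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\W}{\mathbf{W}}
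\newcommand{\CM}{\mathbf{\Sigma}}
\newcommand{\SC}{\widehat{\CM}}
\newcommand{\SCb}{\CM^{\circ}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PS}{\widehat{\PP}}
\newcommand{\PB}{\PP^{\circ}}
\newcommand{\PPt}{\widetilde{\PP}}
\newcommand{\gu}{\overline{g}}
\newcommand{\gb}{\gamma^{\circ}_{\alpha}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\err}{\diamondsuit}
\newcommand{\ve}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Bootstrap validity for spectral projectors\\ without Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider \(n\) independent observations from the law \(\ND(0,\CM)\) on \(\R^p\).
Naumov, Spokoiny and Ulyanov bounded the coverage error of a multiplier
bootstrap confidence set for a spectral projector of \(\CM\). Their proof rests
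on a comparison inequality for Gaussian measures of balls and on matrix
concentration. This note gives a short proof which needs neither. If \(g,g'\)
are standard normal vectors and \(\A\) is a matrix, then \(\|\A g\|\) and
\(\|\A^{\T}g'\|\) have the same law. This identity turns the linearized
statistic and its bootstrap version into averages of conditionally i.i.d.\ real
variables with a common mean, and a scalar moment inequality does the rest. The
resulting bound is stronger than the original one: two of the three error terms
disappear, and so do the multiplicity factor and the dimension in the third.
\end{abstract}

\noindent\textit{MSC 2020:} 62H25, 62F40, 60E15.\\
\textit{Keywords:} spectral projectors, sample covariance, multiplier
bootstrap, Gaussian quadratic forms.

\section{Introduction}

Let \(X_1,\ldots,X_n\) be independent centered Gaussian vectors in \(\R^p\)
with covariance matrix \(\CM\), and let
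\[
  \SC \eqdef \frac1n\sum_{i=1}^n X_iX_i^{\T}.
\]
In principal component analysis the projector \(\PP_r\) onto the \(r\)th
eigenspace of \(\CM\) is estimated by the corresponding projector \(\PS_r\) of
\(\SC\). A confidence set for \(\PP_r\) calls for the quantiles of
\(n\|\PS_r-\PP_r\|_2^2\), and these depend on the unknown \(\CM\).

Koltchinskii and Lounici \cite{KL} obtained a normal approximation for this
statistic. Naumov, Spokoiny and Ulyanov \cite{NSU} proposed to calibrate it by a
bootstrap with Gaussian weights and proved a finite sample bound for the
coverage error. After linearization, their argument estimates two random
covariance matrices by the matrix Bernstein inequality and cuts the spectrum at
a suitable level in order to control a nuclear norm. It then applies a Gaussian
comparison inequality, whose proof uses Fourier inversion and bounds for
oscillatory integrals. That inequality was sharpened in \cite{GNSU}. Bayesian
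credible sets for projectors were studied in \cite{SS}, and tests based on other
norms in \cite{SF}. Jirak and Wahl \cite{JW} proved dimension free limit
theorems and bootstrap approximations under moment assumptions. They combine
relative perturbation bounds, Fuk--Nagaev inequalities for random operators and
normal approximation in Hilbert space. Their results reach distributions and
spectra which are not covered here.

The purpose of this note is to prove the theorem of \cite{NSU} by elementary
means. The idea can be stated for any i.i.d.\ centered vectors \(V_i\) with
covariance \(\Gamma\). If \(\eta_i\) are independent standard normal multipliers
and \(g\) is an independent standard normal vector, then, given the \(V_i\),
\begin{equation}\label{idea}
  \frac1n\Bigl\|\sum_{i=1}^n\eta_iV_i\Bigr\|^2
  \;\eqd\; \frac1n\sum_{i=1}^n\langle V_i,g\rangle^2 .
\end{equation}
Now fix \(g\) and let the \(V_i\) vary. The right-hand side is an average of
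i.i.d.\ real variables with mean \(g^{\T}\Gamma g\), and the law of this mean is
exactly the one which the bootstrap should reproduce. So the empirical
covariance of the \(V_i\) has to be accurate in one independent random direction
only, and not in any matrix norm. This leads to the following:
\begin{itemize}
\item the Gaussian comparison inequality, matrix concentration and the spectral
  cut-off are all replaced by \eqref{idea} and one scalar moment bound;
\item the original statistic is handled by the same identity, and its error
  bounds follow from the bootstrap ones by Jensen's inequality;
\item the error term is at most the last of the three terms in \cite{NSU}.
\end{itemize}
The only results used without proof, beyond basic probability and linear
algebra, are the Hoffman--Wielandt, symmetrization and Khintchine inequalities.
They are stated in Appendix~\ref{Saux}.

Several ingredients are borrowed. The general plan (linearize, condition to
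obtain Gaussian vectors, use anti-concentration, pass to quantiles) is that of
\cite{NSU}, and Lemma~\ref{Ldensity} is a form of their anti-concentration
bound. Lemma~\ref{Lpert} is a Frobenius norm version of the expansion in
\cite[Lemma~1]{KL}. Its proof follows the method of Davis and Kahan \cite{DK},
with the Hoffman--Wielandt inequality used as in \cite{YWS}. The identity
\eqref{idea} is classical: it expresses the fact that the Gaussian multiplier
bootstrap samples from the normal law with the empirical covariance; see e.g.\
\cite[Section~2.2]{GF}. A qualitative calibration of normalized quadratic forms
which also avoids the nuclear norm is given in \cite[Section~3.1]{XZW}. The
contribution of this note is to use \eqref{idea} as a coupling in both the real
and the bootstrap world.

Section~\ref{Smain} recalls the procedure and states the result, which is proved
in Section~\ref{Sproofs}. Two facts on Gaussian vectors are in
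Section~\ref{Sgauss}. Appendix~\ref{Saux} contains the perturbation bound and
the moment bound.

We write \(\|\cdot\|\) for the Euclidean norm of a vector and the operator norm
of a matrix, \(\|\cdot\|_2\) for the Frobenius norm and
\(\langle\cdot,\cdot\rangle\) for the associated scalar products. For a real
random variable, \(\|U\|_{L^s}\eqdef(\E|U|^s)^{1/s}\). The symbol \(\eqd\) means
equality in law, and \(a\lesssim b\) means \(a\le Cb\) with an absolute
constant \(C\).

\section{Procedure and main results}\label{Smain}

\subsection{Setup and problem}

Denote by \(\sigma_1\ge\cdots\ge\sigma_p\) the eigenvalues of \(\CM\) and by
\(\mu_1>\cdots>\mu_q\) their distinct positive values; put \(\mu_0=\infty\) and
\(\mu_{q+1}=0\). Fix \(r\le q\) and define
\[
  \Delta_r\eqdef\{j\colon\sigma_j=\mu_r\},\qquad m_r\eqdef|\Delta_r|,\qquad
  \gu_r\eqdef\min(\mu_{r-1}-\mu_r,\ \mu_r-\mu_{r+1}).
\]
For a symmetric matrix \(\A\), number an orthonormal eigenbasis in
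non-increasing order of the eigenvalues, and let \(\PP_r(\A)\) be the orthogonal
projector onto the span of the vectors with numbers in \(\Delta_r\). Ties may be
resolved in any measurable way. The target is \(\PP_r\eqdef\PP_r(\CM)\), and its
estimator is \(\PS_r\eqdef\PP_r(\SC)\).

\subsection{Bootstrap procedure}

Take i.i.d.\ weights \(w_i\sim\ND(1,1)\), independent of
\(\X=(X_1,\ldots,X_n)\), and put
\[
  \SCb\eqdef\frac1n\sum_{i=1}^n w_iX_iX_i^{\T},\qquad
  \PB_r\eqdef\PP_r(\SCb),\qquad \Pbb\eqdef\Pb(\,\cdot\mid\X).
\]
As in \cite{NSU}, we call \(\Pb\) the \(\X\)-world and \(\Pbb\) the bootstrap
world. The two statistics of interest are
\[
  T\eqdef n\|\PS_r-\PP_r\|_2^2,\qquad T^\circ\eqdef n\|\PB_r-\PS_r\|_2^2 .
\]
For \(0<\alpha<1\) the confidence set is
\(\{\PP\colon n\|\PP-\PS_r\|_2^2\le\gb\}\), where
\begin{equation}\label{quantile}
  \gb\eqdef\inf\{\gamma>0\colon\Pbb(T^\circ>\gamma)\le\alpha\}.
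\end{equation}
It misses \(\PP_r\) exactly when \(T>\gb\).

\subsection{Main results. Bootstrap validity}

Let \(\Gamma_r\) be the diagonal matrix with entries
\(2\mu_r\sigma_j/(\mu_r-\sigma_j)^2\), \(j\notin\Delta_r\), each repeated
\(m_r\) times. Denote its eigenvalues by \(\lambda_1\ge\lambda_2\ge\cdots\). We
assume that \(\lambda_2>0\), since otherwise the bounds below, like that of
\cite{NSU}, are void.

\begin{theorem}\label{Tmain}
Let \(X_1,\ldots,X_n\) be i.i.d.\ \(\ND(0,\CM)\) with \(n\ge2\), and let \(\gb\)
be given by \eqref{quantile}. Then for every \(\alpha\in(0,1)\)
\[
  \Bigl|\alpha-\Pb\bigl(n\|\PS_r-\PP_r\|_2^2>\gb\bigr)\Bigr|
  \;\lesssim\;\err_*\eqdef
  \frac{\Tr^3\CM}{\gu_r^{3}\sqrt{\lambda_1\lambda_2}}\sqrt{\frac{\log^3n}{n}} .
\]
\end{theorem}

To state the original result, put
\(t_n\eqdef\Tr\Gamma_r\,(\sqrt{\log n}+\sqrt{\log p})/\sqrt n\) and choose
\(\mm\) so that \(\lambda_{\mm}\ge t_n\ge\lambda_{\mm+1}\). Let \(\Pi_{\mm}\)
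project onto the \(\mm\) leading eigenvectors of \(\Gamma_r\).

\begin{corollary}[{\cite[Theorem~2.1]{NSU}}]\label{Cnsu}
For all \(n\ge1\) and \(\alpha\in(0,1)\) one has
\(|\alpha-\Pb(T>\gb)|\lesssim\err\), where
\[
  \err\eqdef\frac{\mm\,t_n}{\sqrt{\lambda_1\lambda_2}}
  +\frac{\Tr(\II-\Pi_{\mm})\Gamma_r}{\sqrt{\lambda_1\lambda_2}}
  +\frac{m_r\Tr^3\CM}{\gu_r^3\sqrt{\lambda_1\lambda_2}}
   \biggl(\sqrt{\frac{\log^3n}{n}}+\sqrt{\frac{\log^3p}{n}}\biggr).
\]
\end{corollary}

\begin{proof}
The three terms are nonnegative and the last is at least \(\err_*\), which
settles the case \(n\ge2\). For \(n=1\) the claim is trivial: \(p\ge2\) and
\eqref{sizes} below give \(\err\ge\log^{3/2}2\).
\end{proof}

\begin{remark}
The terms which have been removed can dominate. Take \(p=n+3\), \(r=1\) and
\(\CM=\diag(2,1,1,1/n,\ldots,1/n)\). Then \(\lambda_1=\lambda_2=4\), and the
other \(n\) eigenvalues of \(\Gamma_1\) lie in \([1/n,4/n]\). For large \(n\) we
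get \(\mm=2\) and \(\err\ge1/4\), whereas
\(\err_*\lesssim n^{-1/2}\log^{3/2}n\).
\end{remark}

\section{Proofs}\label{Sproofs}

We first fix notation and describe the steps. Put
\[
  \tau\eqdef\frac{\Tr\CM}{\gu_r},\qquad
  \kappa\eqdef\frac1{\sqrt{\lambda_1\lambda_2}},\qquad
  k\eqdef3\log n\ge2,\qquad \delta\eqdef\frac{\tau^3k^{3/2}}{\sqrt n},
\]
so that \(\kappa\delta=3^{3/2}\err_*\). Since \(\gu_r\le m_r\mu_r\le\Tr\CM\) and
\(2\sqrt{\lambda_1\lambda_2}\le\Tr\Gamma_r\), we have
\begin{equation}\label{sizes}
  \tau\ge1,\qquad
  \Tr\Gamma_r\le\frac{2m_r\mu_r\Tr\CM}{\gu_r^2}\le2\tau^2,\qquad
  \kappa\tau^3\ge1 .
\end{equation}

We work in an eigenbasis of \(\CM\). Then \(X_i=\CM^{1/2}\zeta_i\) with i.i.d.\
\(\zeta_i\sim\ND(0,\II_p)\), and we split \(\zeta_i\) into the independent parts
\(y_i\eqdef(\zeta_{ij})_{j\in\Delta_r}\) and
\(z_i\eqdef(\zeta_{ij})_{j\notin\Delta_r}\). Let \(\G\) be a
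\((p-m_r)\times m_r\) matrix of i.i.d.\ \(\ND(0,1)\) entries, independent of the
sample and of the weights. Define
\[
  \D\eqdef\diag\biggl(\frac{\sqrt{2\mu_r\sigma_j}}{\mu_r-\sigma_j}\biggr)_{j\notin\Delta_r},
  \qquad \HH\eqdef\D\G,\qquad Q\eqdef\|\HH\|_2^2 .
\]
The entries of \(\HH\) form a \(\ND(0,\Gamma_r)\) vector. With
\(\eta_i\eqdef w_i-1\), set
\begin{align*}
  S&\eqdef\frac1n\Bigl\|\sum_{i=1}^n\D z_iy_i^{\T}\Bigr\|_2^2, &
  R&\eqdef\frac1n\sum_{i=1}^n\|\HH y_i\|^2,\\
  S^\circ&\eqdef\frac1n\Bigl\|\sum_{i=1}^n\eta_i\D z_iy_i^{\T}\Bigr\|_2^2, &
  R^\circ&\eqdef\frac1n\sum_{i=1}^n(z_i^{\T}\HH y_i)^2 .
\end{align*}
The proof consists of two chains with the same endpoint:
\begin{align*}
  \text{\(\X\)-world:}&\qquad T\approx S\eqd R\approx Q,\\
  \text{bootstrap world:}&\qquad T^\circ\approx S^\circ\eqd R^\circ\approx Q .
\end{align*}
Each sign \(\approx\) stands for an error \(\lesssim\delta\) in \(L^k(\Pb)\).

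Two simple bounds are used repeatedly. For \(s\ge2\), a standard normal variable
\(g\) and a random vector \(V=(V_j)\),
\begin{equation}\label{basic}
  \|g\|_{L^s}\le\sqrt s,\qquad
  \bigl\|\,\|V\|\,\bigr\|_{L^s}^2\le\sum_j\|V_j\|_{L^s}^2 .
\end{equation}
The second is the triangle inequality in \(L^{s/2}\). For a centered Gaussian
\(V\) they combine to
\begin{equation}\label{gaussnorm}
  \bigl\|\,\|V\|\,\bigr\|_{L^s}^2\le s\,\E\|V\|^2 .
\end{equation}

\subsection{Concentration of covariance matrices and spectral projectors}

\begin{lemma}\label{Llin}
\(\|T-S\|_{L^k}+\|T^\circ-S^\circ\|_{L^k}\lesssim\delta\).
\end{lemma}

\begin{proof}
The \((j,l)\) entry of \(\SCb-\CM\) is \(\sqrt{\sigma_j\sigma_l}\) times the
centered average of the i.i.d.\ variables \(U_i=w_i\zeta_{ij}\zeta_{il}\). For
\(s\ge2\) they satisfy \(\|U_i\|_{L^s}\le(1+\sqrt s)\,2s\le4s^2\). By
\eqref{basic} and Lemma~\ref{Lmoment},
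\[
  \bigl\|\,\|\SCb-\CM\|_2\,\bigr\|_{L^{3k}}^2
  \lesssim\frac kn\sum_{j,l}\sigma_j\sigma_l=\frac kn\Tr^2\CM .
\]
Since \(\SC=\E(\SCb\mid\X)\), Jensen's inequality gives the same bound for
\(\SC-\CM\). Hence \(\ve\eqdef(\|\SC-\CM\|_2+\|\SCb-\CM\|_2)/\gu_r\) satisfies
\(\|n\ve^3\|_{L^k}=n\|\ve\|_{L^{3k}}^3\lesssim\delta\).

Let \(\CC_r\) be the diagonal matrix with entries \((\mu_r-\sigma_j)^{-1}\) for
\(j\notin\Delta_r\) and \(0\) for \(j\in\Delta_r\). Then \(\CC_r\CM\PP_r=0\),
and \(\sqrt2\,\CC_rX_iX_i^{\T}\PP_r\) vanishes outside one block, which equals
\(\D z_iy_i^{\T}\). Therefore
\[
  S=2n\|\CC_r(\SC-\CM)\PP_r\|_2^2,\qquad
  S^\circ=2n\|\CC_r(\SCb-\SC)\PP_r\|_2^2 .
\]
Lemma~\ref{Lpert}, applied to the pairs \((\SC,\CM)\) and \((\SCb,\SC)\), bounds
both \(|T-S|\) and \(|T^\circ-S^\circ|\) by \(100\,n\ve^3\).
\end{proof}

\subsection{Approximation in the two worlds}

\begin{lemma}\label{Lcouple}
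One has \(S\eqd R\) under \(\Pb\) and \(S^\circ\eqd R^\circ\) under \(\Pbb\).
Moreover,
\[
  \|R-Q\|_{L^k}\le\|R^\circ-Q\|_{L^k}\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Note that \(\langle\D z_iy_i^{\T},\G\rangle=z_i^{\T}\HH y_i\). This identifies
the adjoints of two linear maps:
\begin{align*}
  &\text{for fixed \((y_i)\),} &
  (z_i)_{i\le n}&\mapsto\textstyle\sum_i\D z_iy_i^{\T}
  &&\text{has adjoint}& \G&\mapsto(\HH y_i)_{i\le n};\\
  &\text{for fixed \((y_i,z_i)\),} &
  (\eta_i)_{i\le n}&\mapsto\textstyle\sum_i\eta_i\D z_iy_i^{\T}
  &&\text{has adjoint}& \G&\mapsto(z_i^{\T}\HH y_i)_{i\le n}.
\end{align*}
In each line the arguments are standard normal and independent of what has been
fixed. Lemma~\ref{Ltranspose} gives both equalities in law conditionally, and
averaging over the fixed variables preserves them.

Now condition on \(\G\) instead. The variables \(U_i=(z_i^{\T}\HH y_i)^2\) are
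then i.i.d.\ with mean \(\|\HH\|_2^2=Q\). Integrating first over \(z_i\) and
then over \(y_i\), we obtain from \eqref{basic} and \eqref{gaussnorm}, for the
conditional norms with \(s\ge2\),
\[
  \|U_i\|_{L^s}=\|z_i^{\T}\HH y_i\|_{L^{2s}}^2
  \le2s\,\bigl\|\,\|\HH y_i\|\,\bigr\|_{L^{2s}}^2\le4s^2Q .
\]
So Lemma~\ref{Lmoment} yields
\(\E(|R^\circ-Q|^k\mid\G)^{1/k}\lesssim Q\sqrt{k/n}\). Integrate over \(\G\) and
use \eqref{gaussnorm} and \eqref{sizes}:
\[
  \|R^\circ-Q\|_{L^k}\lesssim\sqrt{k/n}\,\|Q\|_{L^k}
  \le\sqrt{k/n}\cdot2k\Tr\Gamma_r\le4\delta .
\]
Finally, \(R-Q=\E(R^\circ-Q\mid\G,y_1,\ldots,y_n)\), and Jensen's inequality
applies.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Lemmas~\ref{Llin} and \ref{Lcouple} and Markov's inequality, there is a
deterministic \(h\lesssim\delta\) such that each of \(|T-S|\), \(|R-Q|\),
\(|T^\circ-S^\circ|\), \(|R^\circ-Q|\) exceeds \(h\) with probability at most
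\(e^{-k}=n^{-3}\). Put
\[
  F(x)\eqdef\Pb(Q\le x),\qquad
  \rho\eqdef\Pbb(|T^\circ-S^\circ|>h)+\Pbb(|R^\circ-Q|>h).
\]
As \(Q\) is independent of \(\X\), its distribution function under \(\Pbb\) is
also \(F\). Together with \(S^\circ\eqd R^\circ\), this gives for all \(x\)
\[
  F(x-2h)-\rho\le\Pbb(T^\circ\le x)\le F(x+2h)+\rho .
\]
The same argument bounds \(\Pb(T\le x)\), with \(2n^{-3}\) in place of \(\rho\).
Since \(\E\rho\le2n^{-3}\), the event \(\mathcal{A}\eqdef\{\rho\le2/n\}\) has
probability at least \(1-1/n\). By Lemma~\ref{Ldensity}, \(F\) is Lipschitz with
constant \(\kappa/2\). Thus, with \(\beta\eqdef\kappa h+2/n\),
\begin{align}
  \sup_x|\Pb(T\le x)-F(x)|&\le\beta, \label{kolX}\\
  \sup_x|\Pbb(T^\circ\le x)-F(x)|&\le\beta\quad\text{on }\mathcal{A}.\label{kolB}
\end{align}

It remains to pass to quantiles. Choose \(x_\alpha\) with
\(F(x_\alpha)=1-\alpha\) and consider the deterministic interval
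\[
  J\eqdef\{x\colon|F(x)-(1-\alpha)|\le\beta\}\ni x_\alpha .
\]
By \eqref{quantile}, \(\Pbb(T^\circ\le x)\) is at least \(1-\alpha\) for
\(x>\gb\) and is less than \(1-\alpha\) for \(x<\gb\). So \eqref{kolB} and the
continuity of \(F\) show that \(\gb\in J\) on \(\mathcal{A}\). Consequently, on
\(\mathcal{A}\) the events \(\{T>\gb\}\) and \(\{T>x_\alpha\}\) can differ only
when \(T\in J\). Since \(F(Q)\) is uniform on \([0,1]\), \eqref{kolX} gives
\[
  \Pb(T\in J)\le\Pb(Q\in J)+2\beta\le4\beta,\qquad
  |\Pb(T>x_\alpha)-\alpha|\le\beta .
\]
Hence \(|\Pb(T>\gb)-\alpha|\le5\beta+1/n\). By \eqref{sizes} we have
\(1/n\le\kappa\delta\), so this bound is \(\lesssim\kappa\delta\lesssim\err_*\).
\end{proof}

\section{Gaussian transposition and anti-concentration}\label{Sgauss}

\begin{lemma}\label{Ltranspose}
Let \(\A\colon\R^a\to\R^b\) be linear, \(g\sim\ND(0,\II_a)\) and
\(g'\sim\ND(0,\II_b)\). Then \(\|\A g\|^2\eqd\|\A^{\T}g'\|^2\).
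\end{lemma}

\begin{proof}
By rotation invariance both sides are distributed as \(\sum_js_j^2g_j^2\), where
\(s_j\) are the nonzero singular values of \(\A\) and \(g_j\) are i.i.d.\
\(\ND(0,1)\).
\end{proof}

\begin{lemma}\label{Ldensity}
Let \(Q=\sum_j\lambda_jg_j^2\), where \(g_j\) are i.i.d.\ \(\ND(0,1)\) and
\(\lambda_1,\lambda_2>0\). Then for all \(x\in\R\) and \(h>0\)
\[
  \Pb(x<Q\le x+h)\le\frac{h}{2\sqrt{\lambda_1\lambda_2}} .
\]
\end{lemma}

\begin{proof}
Given \(g_j\), \(j\ge3\), the event confines \((g_1,g_2)\) to an elliptic ring
of area at most \(\pi h/\sqrt{\lambda_1\lambda_2}\). The density of
\((g_1,g_2)\) is at most \(1/(2\pi)\).
\end{proof}

\appendix
\section{Auxiliary results}\label{Saux}

\subsection{Perturbation of spectral projectors}

The Hoffman--Wielandt inequality \cite{HW} states that
\(\sum_j(\sigma_j(\A)-\sigma_j(\B))^2\le\|\A-\B\|_2^2\) for symmetric matrices
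\(\A,\B\) whose eigenvalues \(\sigma_j(\cdot)\) are in non-increasing order. The
matrix \(\CC_r\) from the proof of Lemma~\ref{Llin} satisfies
\[
  \|\CC_r\|\le1/\gu_r,\qquad\CC_r\PP_r=\PP_r\CC_r=0,\qquad
  \CC_r(\mu_r\II-\CM)=\II-\PP_r .
\]
No smallness assumption is needed in the next lemma.

\begin{lemma}\label{Lpert}
Let \(\A,\B\) be symmetric and \(\ve\eqdef(\|\A-\CM\|_2+\|\B-\CM\|_2)/\gu_r\).
Then
\[
  \Bigl|\,\|\PP_r(\A)-\PP_r(\B)\|_2^2-2\|\CC_r(\A-\B)\PP_r\|_2^2\,\Bigr|
  \le100\,\ve^3 .
\]
\end{lemma}

\begin{proof}
Write \(\EE=\A-\CM\), \(a=\|\EE\|_2/\gu_r\), \(\PPt=\PP_r(\A)\) and
\[
  \W=\PPt-\PP_r,\qquad\N=(\II-\PP_r)\PPt,\qquad\M=(\A-\mu_r\II)\PPt=\PPt\M .
\]
By the Hoffman--Wielandt inequality,
\(\|\M\|_2^2=\sum_{j\in\Delta_r}(\sigma_j(\A)-\sigma_j)^2\le\|\EE\|_2^2\). Since
\begin{equation}\label{sylvester}
  \N=\CC_r(\mu_r\II-\CM)\PPt=\CC_r\EE\PPt-\CC_r\M,
\end{equation}
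we get \(\|\N\|_2\le2a\), and so
\(\|\W\|_2^2=2m_r-2\Tr\PP_r\PPt=2\|\N\|_2^2\le8a^2\).

Next, \(\CC_r\M=\CC_r\PPt\M=\CC_r\W\M\). Therefore \eqref{sylvester} gives
\[
  \|\N-\CC_r\EE\PP_r\|_2=\|\CC_r\EE\W-\CC_r\W\M\|_2\le2a\|\W\|_2 .
\]
Put \(L(\EE)\eqdef\CC_r\EE\PP_r+\PP_r\EE\CC_r\). The two summands are
orthogonal, so \(\|L(\EE)\|_2^2=2\|\CC_r\EE\PP_r\|_2^2\) for every symmetric
\(\EE\). Expanding \(\W^2\) shows that \(\W=\N+\N^{\T}-\W^2\). Thus
\[
  \|\W\|_2\le3a,\qquad\|L(\EE)\|_2\le2a,\qquad
  \|\W-L(\EE)\|_2\le4a\|\W\|_2+\|\W\|_2^2\le20a^2 .
\]
The same bounds hold for \(\B\), and \(L\) is linear. Hence the matrices
\(\PP_r(\A)-\PP_r(\B)\) and \(L(\A-\B)\) have Frobenius norms at most \(3\ve\)
and \(2\ve\), and their distance is at most \(20\ve^2\). Their squared norms
therefore differ by at most \(5\ve\cdot20\ve^2\).
\end{proof}

\subsection{Moments of averages of random variables}

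Let \(V_1,\ldots,V_n\) be i.i.d.\ real variables in \(L^s\), \(s\ge2\), and let
\(\epsilon_i\) be independent random signs, independent of the \(V_i\). The
symmetrization and Khintchine inequalities (see e.g.\ \cite{LT}) read
\[
  \Bigl\|\sum_i(V_i-\E V_i)\Bigr\|_{L^s}
  \le2\Bigl\|\sum_i\epsilon_iV_i\Bigr\|_{L^s}
  \le2\sqrt s\,\Bigl\|\Bigl(\sum_iV_i^2\Bigr)^{1/2}\Bigr\|_{L^s}.
\]
With a bar denoting the average over \(i\le n\), this gives the
Marcinkiewicz--Zygmund bound
\begin{equation}\label{MZ}
  \|\overline V-\E V_1\|_{L^s}\le2\sqrt{s/n}\;\|\overline{V^2}\|_{L^{s/2}}^{1/2}.
\end{equation}
The following standard consequence is all that we need.

\begin{lemma}\label{Lmoment}
Let \(U_1,\ldots,U_n\) be i.i.d.\ with \(\|U_1\|_{L^s}\le bs^2\) for all
\(s\ge2\). Then
\[
  \|\overline U-\E U_1\|_{L^s}\lesssim b\sqrt{s/n}
  \qquad\text{for }2\le s\le9\log n .
\]
\end{lemma}

\begin{proof}
Apply \eqref{MZ} to \(V_i=U_i^2\) and use
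\(\|\overline{U^4}\|_{L^{s/2}}\le\|U_1\|_{L^{2s}}^4\). This gives
\[
  \|\overline{U^2}\|_{L^{s/2}}\le\E U_1^2+2\sqrt{s/n}\,\|U_1\|_{L^{2s}}^2
  \le16b^2+32b^2\,\frac{s^{9/2}}{\sqrt n}\lesssim b^2,
\]
because \(n^{-1/2}\log^{9/2}n\) is bounded. Now apply \eqref{MZ} to
\(V_i=U_i\).
\end{proof}

\end{document}
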